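\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Nc}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{Positive curvature for the moduli space\\ of abelian Higgs vortices}
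\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that the moduli space of self-dual abelian Higgs vortices has nonnegative holomorphic bisectional curvature, on the plane and on every closed surface of nonnegative curvature. The only flat directions are the translations. The result holds for any number of vortices and any admissible coupling constant. It also applies to planar solutions with \textit{infinitely} many vortex points. A quantitative version shows that the vortex gas on a large torus has normal fluctuations at every density, and in particular no hexagonal orientational order. In the plane we show that the geodesic motion has no bound orbits, and that the scattering angle of two vortices is a monotone function of the impact parameter.
\end{abstract}
\begin{description}
\item {\small\textsc{Key Words:} Abelian Higgs model, moduli space, bisectional curvature, vortex gas}
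\item {\small\textsc{MSC 2020 Subject Classification:} Primary 58D27; Secondary 35J61, 53C55, 82B21}
\end{description}

\section{Introduction}
\label{sec:intro}
On an oriented Riemannian surface $\Sigma$, the self-dual abelian Higgs model has the static energy density
\[
\mathcal E_\delta(A,\phi)=\delta^2|\mathrm dA|^2+|D\phi|^2+\frac1{4\delta^2}\left(|\phi|^2-1\right)^2 .
\]
Here $\phi$ is a section of a Hermitian line bundle $E$, $D=\mathrm d-iA$ is a connection on $E$ with magnetic field $F_{12}$, and $\delta>0$. Throughout, $\Sigma$ is the Euclidean plane or a closed connected surface, and $K$ is its Gauss curvature. Vortices are the solutions of
\begin{equation}
\label{eq:vortex}
(D_1+iD_2)\phi=0,\qquad F_{12}=\frac1{2\delta^2}\left(1-|\phi|^2\right).
\end{equation}
By a theorem of Taubes \cite{JT,Taubes}, a planar solution of finite energy is determined up to gauge by the zeros $p_1,\dots,p_N$ of $\phi$, which may be chosen freely. The same is true on a closed surface when $4\pi N\delta^2<|\Sigma|$, see \cite{Bradlow,GP,WangYang}. We always assume this inequality, and $N\ge1$. Thus the moduli space $\M_N$ is the $N$-th symmetric power of $\Sigma$.

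Planar solutions with infinitely many separated zeros were constructed by Macr\`\i, Nolasco and Ricciardi \cite{MNR}. Their solutions satisfy
\begin{equation}
\label{eq:admissible}
|\phi|\le1\qquad\text{and}\qquad\inf_{x\in\R^2}\int_{B_R(x)}|\phi|^2>0\quad\text{for some }R>0 .
\end{equation}
The small square integrable deformations of any solution satisfying \eqref{eq:admissible} form, modulo gauge, a Hilbert manifold (see the Appendix). When there are infinitely many zeros we denote it by $\M_\infty$.

The kinetic energy $\int_\Sigma(\delta^2|\dot A|^2+|\dot\phi|^2)$, evaluated on variations orthogonal to the gauge orbits, defines a K\"ahler metric $g$ on these spaces. There are no static forces between self-dual vortices, so their interaction at low energy is described by $g$. Slowly moving vortices follow its geodesics, as predicted by Manton's approximation \cite{Manton82} and proved by Stuart \cite{Stuart}. Its volume form is the Gibbs measure of the vortex gas \cite{Manton93,ShahManton}.

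No explicit expression for $g$ is known on the plane, the sphere or the torus, even for $N=2$. One knows the total volume \cite{MantonNasir}, and the asymptotics for distant vortices \cite{MantonSpeight} and for $4\pi N\delta^2$ close to $|\Sigma|$ on the sphere \cite{BM,GLS}. Samols \cite{Samols} computed $g$ numerically for two planar vortices and found a rounded cone of positive curvature.

The general question concerns the sign of the holomorphic bisectional curvature
\[
\Bis(X,Y)=g\left(R(X,iX)\,iY,Y\right).
\]
Biswas and Schumacher \cite{BS} computed the curvature tensor for coupled vortex equations, and stated that $\Bis\ge0$ when the base is a closed Riemann surface. For $\M_N$ this cannot hold without an assumption on $\Sigma$, since $\M_1\cong\Sigma$. B\"okstedt and Rom\~ao \cite{BR} refer to the inequality as an established conjecture, and they disprove it for several vortices in genus at least two. The difficulty is a negative term in the curvature, see \eqref{eq:gauss} below. It is of the same size as the positive terms, and along translations it cancels them exactly. As far as we know, the sign has remained undecided on the plane, the sphere and the torus, already for $N=2$.

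Our purpose is to settle these cases.

\begin{thm}
\label{thm:main}
Let $\Sigma$ be the plane or a closed surface with $K\ge0$. Then $\Bis\ge0$ on $\M_N$, for all $N$ and $\delta$. More precisely, let $X,Y$ be nonzero tangent vectors at the same point.
\begin{enumerate}
\item[(i)] If $\Sigma$ is a sphere, then $\Bis(X,Y)>0$.
\item[(ii)] If $\Sigma$ is the plane or a flat torus, then $\Bis(X,Y)=0$ if and only if $X$ or $Y$ is a translation of the whole configuration.
\item[(iii)] On $\M_\infty$ we have $\Bis(X,Y)>0$.
\end{enumerate}
\end{thm}

For closed surfaces of constant curvature this is a complete answer. Indeed, along the curve $x\mapsto Nx$ the tangent bundle of $\M_N$ has a filtration with quotients $(T\Sigma)^k$, $1\le k\le N$. Its degree is therefore negative in genus at least two, which excludes even $\Ric\ge0$.

Rescaling $\Sigma$ by $\delta^{-1}$ multiplies $g$ by a constant, so from now on $\delta=1$.

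Our second result is uniform as the number of vortices tends to infinity. Let $\E$ and $\Var$ refer to the normalized volume measure on $\M_N$. The pressure of this gas diverges at the density $1/4\pi$ \cite{Manton93,ShahManton}, as for particles with a hard core. It is therefore natural to ask whether it orders at high density, as hard discs are observed to do. To a tangent vector $X=(\dot A,\dot\phi)$ we attach the velocity field $v_X=(-\dot A_2,\dot A_1)/F_{12}$, which transports the flux:
\begin{equation}
\label{eq:transport}
\dot F_{12}+\dv(F_{12}\,v_X)=0 .
\end{equation}
A \textit{local observable} of range $R$ is a real function $\Phi$ on the set $\{f\in L^2(B_R):0\le f\le\frac12\}$ with Lipschitz constant at most $1$. We write
\[
S_\Phi=\int_\Sigma\Phi\left(F_{12}(x+\cdot\,)\right)\mathrm dx .
\]

\begin{thm}
\label{thm:gas}
There are absolute constants $c,R_*>0$ such that the following holds on every flat torus $\Sigma$ with injectivity radius at least $R_*$, for every $N<|\Sigma|/4\pi$.
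\begin{enumerate}
\item[(i)] For every tangent vector $X$,
\[
\Ric(X,X)\ge c\int_\Sigma F_{12}^2\,|\nabla v_X|^2 .
\]
\item[(ii)] Every local observable of range $R$ satisfies $\Var S_\Phi\le C_R|\Sigma|$, where $C_R$ depends on $R$ only.
\end{enumerate}
\end{thm}

For example, let $\Sigma$ be a square torus and let $\Phi$ change sign under a rotation by $\pi/2$. This is the case for the hexagonal order parameters $\Phi(f)=\iint k(y-y')f(y)f(y')$, where $k=k_0(r)\cos6\theta$ or $k=k_0(r)\sin6\theta$. Then $\E S_\Phi=0$, so that $\E S_\Phi^2\le C|\Sigma|$ at all densities. Long-range orientational order would give a quantity of order $|\Sigma|^2$.

Our third result concerns the motion in the plane. We set
\[
\M_N^0=\Big\{\sum_jp_j=0\Big\}\cong\C^{N-1},\qquad\mu=\frac14\int_{\R^2}|x|^2F_{12}.
\]

\begin{thm}
\label{thm:plane}
Let $\Sigma=\R^2$ and $N\ge2$.
\begin{enumerate}
\item[(i)] $\M_N^0$ is complete and has positive bisectional curvature.
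\item[(ii)] $\Hess\mu\ge g$. In particular, every nonconstant geodesic of $\M_N^0$ leaves every compact set as $t\to\pm\infty$.
\item[(iii)] For $N=2$, the scattering angle of a unit speed geodesic of $\M_2^0$ decreases strictly from $\pi/2$ to $0$ as its angular momentum increases from $0$ to $+\infty$.
\end{enumerate}
\end{thm}

At fixed speed the angular momentum is proportional to the impact parameter, so (iii) proves the behavior found numerically in \cite{Samols}.

The paper is organized in the following way. Section~\ref{sec:linear} contains some identities for the linearized equations. In Section~\ref{sec:gauss} we derive the curvature from the Gauss equation; this step is standard, compare \cite{BS}. The main point is Proposition~\ref{prop:squares} in Section~\ref{sec:proof}. We regard a pair of tangent vectors as a symmetric function of two points of $\Sigma$, and we absorb the negative term by completing a square with the derivative $D\phi$ of the solution itself. Positivity of a Green's function then gives the sign, as it does in Wolpert's work on the Weil--Petersson metric \cite{Wolpert}. The use of $D\phi$ was suggested by stability arguments of Bourguignon--Lawson type \cite{BL}; see \cite{Badran} for stable solutions of the present model. Sections~\ref{sec:gas} and~\ref{sec:plane} are devoted to Theorems~\ref{thm:gas} and~\ref{thm:plane}. In Section~\ref{sec:maps} we apply the same device to spaces of rational maps. Standard facts on solutions of \eqref{eq:vortex} are recalled in the Appendix.

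The letters $C,c$ stand for positive constants. In Section~\ref{sec:gas} they never depend on $N$, on $\Sigma$ or on the solution. We write $\la\cdot,\cdot\ra$ for the $L^2$ product, linear in the first argument, and $\|\cdot\|$ for the $L^2$ norm.

\section{The linearized equations}
\label{sec:linear}
We regard $T=T\Sigma$ as a Hermitian line bundle, of curvature $K$. On a line bundle with curvature $\kappa$, the operators $D_\pm=D_1\pm iD_2$ take values in its tensor product with $T^{\pm1}$, and
\begin{equation}
\label{eq:comm}
D_+^*=-D_-,\qquad D_-D_+=\Delta+\kappa,\qquad D_+D_-=\Delta-\kappa,
\end{equation}
where $\Delta$ is the covariant Laplacian. We fix a solution as in Theorem~\ref{thm:main} and put
\[
s=|\phi|^2,\qquad b=1-s=2F_{12},\qquad\psi=D_-\phi .
\]
For $k\ge0$ we consider, on sections of $T^k$,
\[
L_k=-D_+D_-+s=-\Delta+kK+s .
\]
These operators are positive and invertible. On a closed surface this holds because the zeros of $s$ are isolated. In the plane it follows from \eqref{eq:admissible} and Poincar\'e's inequality on discs. We denote by $G(x,y)>0$ the Green's function of $L_0$.

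We write a variation of $(A,\phi)$ as $X=(\xi,\alpha)$, where $\xi=\dot\phi$, and $\alpha=-i(\dot A_1+i\dot A_2)$ is a section of $T$. Note that $D_-\alpha=\dot F_{12}-i\dv\dot A$. Hence the linearization of \eqref{eq:vortex}, together with orthogonality to the gauge orbit, reads
\[
\D(\xi,\alpha):=\left(D_+\xi+\phi\alpha,\ D_-\alpha+\bar\phi\xi\right)=0 .
\]
The tangent space is the $L^2$ kernel of $\D$, with $g(X,X)=\|\xi\|^2+\|\alpha\|^2$. The complex structure is multiplication by $i$. We denote by $\Pi$ the orthogonal projection onto $\ker\D$. The adjoint is
\[
\D^*(\beta,f)=\left(-D_-\beta+\phi f,\ -D_+f+\bar\phi\beta\right).
\]
The formula for $\D$ also makes sense on pairs of sections of $E\otimes T^k$ and $T^{k+1}$.

\begin{lemma}
\label{lem:id}
The following identities hold.
\begin{enumerate}
\item[(i)] $\D\D^*(\beta,f)=(\Box\beta,L_0f)$, where $\Box=D_+^*D_++1+2K\ge1$.
\item[(ii)] If $\D(\xi,\alpha)=0$, then $L_1\alpha=\bar\psi\xi$. Away from the zeros of $\phi$, the function $\chi=\xi/\phi$ satisfies $D_+\chi=-\alpha$ and $D_-D_+\chi=s\chi$.
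\item[(iii)] $\D(\psi,b)=0$, $L_0b=|\psi|^2$, and $b(x)=\int G(x,y)|\psi(y)|^2\,\mathrm dy$.
\item[(iv)] Let $\beta$ be an $H^2$ section of $E\otimes T$ and let $\gamma=L_2^{-1}(\bar\psi\beta)$. Then
\[
\la\Box\beta,\beta\ra=\|\D(\beta,\gamma)\|^2+2\int K|\beta|^2+\int b|\beta|^2+\la L_2^{-1}(\bar\psi\beta),\bar\psi\beta\ra .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The off-diagonal terms vanish because $D_+\phi=0$ and $D_-\bar\phi=0$. The first diagonal term is $-D_+D_-+s$ on $E\otimes T$, whose curvature is $b/2+K$. We conclude by \eqref{eq:comm} and $b+s=1$.

(ii) Since $D_+\bar\phi=\bar\psi$, we have $-D_+D_-\alpha=D_+(\bar\phi\xi)=\bar\psi\xi-s\alpha$. The equations for $\chi$ are immediate.

(iii) By \eqref{eq:comm}, $D_+\psi=-b\phi$. Moreover $D_-b=-\bar\phi\psi$. This is the first identity, and the second follows as in (ii). For the third we test the second with $L_0^{-1}f$, $f\in C_c^\infty$. In the plane this is allowed because $b$ and $\psi$ are bounded, while $L_0\ge c$ makes $L_0^{-1}f$ decay exponentially.

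(iv) The mixed term in $\|\D(\beta,\gamma)\|^2$ is
\[
2\re\la\bar\phi D_+\beta-D_+(\bar\phi\beta),\gamma\ra=-2\re\la\bar\psi\beta,\gamma\ra=-2\la L_2\gamma,\gamma\ra .
\]
Therefore $\|\D(\beta,\gamma)\|^2=\|D_+\beta\|^2+\int s|\beta|^2-\la L_2\gamma,\gamma\ra$. Comparing with the formula for $\Box$ in (i), we obtain (iv).
\end{proof}

By (ii), a tangent vector is determined by its component $\xi$. If $\Sigma$ is flat and $N<\infty$, then $X_0=(\psi,b)$ is a tangent vector, and the translation with velocity $v\in\C$ is $-vX_0/2$.

\section{The Gauss equation}
\label{sec:gauss}
For tangent vectors $X=(\xi,\alpha)$ and $Y=(\eta,\alpha')$ we set $m=m(X,Y)=\alpha\eta+\alpha'\xi$.

\begin{lemma}
\label{lem:gauss}
We have
\begin{equation}
\label{eq:gauss}
\tfrac12\Bis(X,Y)=\la L_0^{-1}|\xi|^2,|\eta|^2\ra+\la L_0^{-1}(\bar\xi\eta),\bar\xi\eta\ra-\la\Box^{-1}m,m\ra .
\end{equation}
\end{lemma}
\begin{proof}
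We work in a chart as in the Appendix, along a family of solutions with real parameters $t_j$. There are real functions $\lambda_j$ such that
\[
(\partial_{t_j}A-\mathrm d\lambda_j,\ \partial_{t_j}\phi-i\lambda_j\phi)
\]
is orthogonal to the gauge orbit. Let $X_j=(\xi_j,\alpha_j)\in\ker\D$ be this variation. We define $\nabla'_j=\partial_{t_j}-i\lambda_j$ on components with values in $E\otimes T^k$, and $\nabla_j'=\partial_{t_j}$ on those with values in $T^k$. This is a unitary connection on the bundle of all $L^2$ pairs. It satisfies
\[
\nabla'_j\phi=\xi_j,\qquad[\nabla'_j,D_+]\eta=\alpha_j\eta,\qquad[\nabla'_j,\nabla'_k](\eta,\alpha')=(-if_{jk}\eta,0),
\]
where $f_{jk}=\partial_{t_j}\lambda_k-\partial_{t_k}\lambda_j$. Moreover,
\begin{equation}
\label{eq:torsion}
\nabla'_jX_k-\nabla'_kX_j=(-if_{jk}\phi,\ iD_+f_{jk})=-\D^*(0,if_{jk}).
\end{equation}
Thus $\nabla=\Pi\nabla'$ is torsion-free, metric and complex linear. It is the Levi-Civita connection, and $g$ is K\"ahler.

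Differentiating $\D Y=0$ in the direction $X$ gives $\D\nabla'_XY=-(m,\bar\xi\eta)$. By Lemma~\ref{lem:id}--(i), the second fundamental form $(1-\Pi)\nabla'$ is
\[
\II(X,Y)=-\D^*\left(\Box^{-1}m,\ L_0^{-1}(\bar\xi\eta)\right).
\]
Comparing with \eqref{eq:torsion}, we find $f(X,Y)=2L_0^{-1}\im(\bar\xi\eta)$. In particular $f(X,iX)=2L_0^{-1}|\xi|^2$. The Gauss equation for the subbundle $\ker\D$ reads
\begin{align*}
\Bis(X,Y)=\int f(X,iX)|\eta|^2&+\re\la\II(X,Y),\II(iX,iY)\ra\\
&-\re\la\II(X,iY),\II(iX,Y)\ra .
\end{align*}
Since $m$ is complex bilinear and $\bar\xi\eta$ is sesquilinear, each of the last two terms contributes $\la L_0^{-1}(\bar\xi\eta),\bar\xi\eta\ra-\la\Box^{-1}m,m\ra$. This proves \eqref{eq:gauss}.
\end{proof}

If $\Sigma$ is flat and $N<\infty$, then
\begin{equation}
\label{eq:parallel}
\nabla'_XX_0=(D_-\xi-\bar\alpha\phi,\ -\bar\phi\xi-\phi\bar\xi)=-\D^*(\xi,\bar\alpha).
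\end{equation}
Hence the vector field $X_0$ is parallel.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
On a curved surface we need a maximum principle involving $L_0,L_1,L_2$ together. Let $P$ be the circle bundle of oriented orthonormal frames, with fibers of measure one. Sections of $T^k$, $k\in\mathbb Z$, are the functions on $P$ with a single Fourier mode along the fibers, which we call their weight $k$. The covariant Laplacian becomes the sum $\Delta_H$ of the squares of the two standard horizontal vector fields. Let $\Lambda$ be multiplication by $|k|$ in weight $k$, and set
\[
\Lc=-\Delta_H+K\Lambda+s .
\]
This operator is real and symmetric, and it equals $L_k$ in weight $k\ge0$.

\begin{lemma}
\label{lem:max}
Let $\Sigma$ be closed with $K\ge0$. If $f\ge0$ is a smooth function on $P$ with finitely many weights, then $\Lc^{-1}f\ge0$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ let $U=(\Lc+\varepsilon)^{-1}f$, and consider a minimum point of $U$. There $\Delta_HU\ge0$. On each fiber, $\Lambda U$ is the outward derivative of the harmonic extension of $U$ to the unit disc. Hence $\Lambda U\le0$ at the minimum point. It follows that $(s+\varepsilon)U\ge0$ there, so $U\ge0$. We let $\varepsilon\to0$.
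\end{proof}

For $\Xi(p,q)=\sum_ja_j(p)c_j(q)$, where $a_j,c_j$ are sections of the bundles $E\otimes T^k$, we define
\[
I(\Xi)=\sum_{j,l}\int_Pa_j\bar a_l\;\Lc^{-1}(c_j\bar c_l)=\int_P\left(\Lc^{-1}|\Xi(p,\cdot\,)|^2\right)(p)\,\mathrm dp .
\]
By Lemma~\ref{lem:max}, $I(\Xi)\ge0$ on closed surfaces with $K\ge0$. If $\Sigma$ is flat, then $L_k=L_0$ in a parallel frame, and
\begin{equation}
\label{eq:Iflat}
I(\Xi)=\iint G(x,y)\,|\Xi(x,y)|^2\,\mathrm dx\,\mathrm dy .
\end{equation}
In the plane we take \eqref{eq:Iflat} as the definition. Formula \eqref{eq:Iflat} also holds on curved surfaces when all $a_j,c_j$ are sections of $E$.

\begin{prop}
\label{prop:squares}
Let $\beta=\Box^{-1}m(X,Y)$, $\gamma=L_2^{-1}(\bar\psi\beta)$ and
\[
\Xi(p,q)=\xi(p)\eta(q)+\eta(p)\xi(q)-\psi(p)\beta(q)-\beta(p)\psi(q).
\]
Then
\begin{equation}
\label{eq:squares}
\Bis(X,Y)=I(\Xi)+2\|\D(\beta,\gamma)\|^2+4\int K|\beta|^2 .
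\end{equation}
\end{prop}
\begin{proof}
We expand $I(\Xi)$, using the symmetry of $\Lc^{-1}$. The products $\bar\xi\eta$, $\bar\psi\xi$, $\bar\psi\beta$ have weights $0,1,2$ respectively. We obtain
\begin{align*}
\tfrac12I(\Xi)={}&\la L_0^{-1}|\xi|^2,|\eta|^2\ra+\la L_0^{-1}(\bar\xi\eta),\bar\xi\eta\ra\\
&+\int|\beta|^2L_0^{-1}|\psi|^2+\la L_2^{-1}(\bar\psi\beta),\bar\psi\beta\ra\\
&-2\re\la\eta\,L_1^{-1}(\bar\psi\xi)+\xi\,L_1^{-1}(\bar\psi\eta),\beta\ra .
\end{align*}
By Lemma~\ref{lem:id}--(iii), $L_0^{-1}|\psi|^2=b$. In the plane, this also shows that each of the four terms of $\Xi$ belongs to $L^2(G\,\mathrm dx\,\mathrm dy)$, which justifies the expansion.

By Lemma~\ref{lem:id}--(iv), the second line equals
\[
\la\Box^{-1}m,m\ra-\|\D(\beta,\gamma)\|^2-2\int K|\beta|^2 .
\]
By Lemma~\ref{lem:id}--(ii), the third line equals $-2\re\la m,\beta\ra=-2\la\Box^{-1}m,m\ra$. Now \eqref{eq:squares} follows from \eqref{eq:gauss}.
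\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three terms in \eqref{eq:squares} are nonnegative, so $\Bis\ge0$. Suppose that $\Bis(X,Y)=0$ with $X,Y\ne0$. Then $\xi,\eta\not\equiv0$, and all three terms vanish.

On a sphere, $\beta=0$ on the nonempty open set $\{K>0\}$. Since $\D(\beta,\gamma)=0$, we have $D_-D_+(\beta/\phi)=s\beta/\phi$ on the connected set $\{\phi\ne0\}$. By unique continuation $\beta\equiv0$. Then \eqref{eq:Iflat} gives $\xi(x)\eta(y)+\eta(x)\xi(y)\equiv0$. This is impossible, since the symmetric product of two nonzero vectors is nonzero. This proves (i).

If $\Sigma$ is flat, \eqref{eq:Iflat} shows that the symmetric product of $\xi$ and $\eta$ equals that of $\psi$ and $\beta$. By unique factorization in the symmetric algebra, $\xi$ or $\eta$ is a nonzero multiple of $\psi$. For $N<\infty$ this means that $X$ or $Y$ is a multiple of $X_0$. The converse holds because $X_0$ is parallel. This proves (ii).

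On $\M_\infty$ the same argument gives $\psi\in L^2$. Since $\psi$ is bounded, $b=L_0^{-1}|\psi|^2$ belongs to $H^2$ and tends to zero at infinity. Then $\phi$ has finitely many zeros, a contradiction. This proves (iii).
\end{proof}

Since $\Xi,\beta,\gamma$ are linear in the symmetric product of $X$ and $Y$, polarization of \eqref{eq:squares} shows that the tangent bundle is even semipositive in the sense of Nakano. We make no claim about the Riemannian sectional curvature.

\section{Proof of Theorem~\ref{thm:gas}}
\label{sec:gas}
In this section $\Sigma$ is a flat torus, $z$ is a flat complex coordinate, and $L=L_0$. We fix a tangent vector $X=(\xi,\alpha)$ and a unitary basis $Y_j=(\eta_j,\alpha_j)$ of $\ker\D$. Let $\Xi_j$ be the function associated with $X,Y_j$ in Proposition~\ref{prop:squares}, and set
\[
W=\sum_j|\Xi_j|^2,\qquad\Omega(x,y)=\xi(x)\psi(y)-\psi(x)\xi(y).
\]
Since $\Ric(X,X)=\sum_j\Bis(X,Y_j)\ge\iint GW$, part (i) reduces to
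\begin{equation}
\label{eq:chain}
\int F_{12}^2|\nabla v_X|^2\le\frac12\iint G|\Omega|^2\le C\iint GW .
\end{equation}

For the first inequality, put $w=\alpha/b=-v_X/2$. By Lemma~\ref{lem:id},
\[
\la L\alpha,\alpha\ra=\int b\,\bar\psi\xi\,\bar w=\int\left(b^2|\nabla w|^2+b|\psi|^2|w|^2\right).
\]
Consequently
\[
\frac12\iint G|\Omega|^2=\int b|\xi|^2-\la L\alpha,\alpha\ra=\int b|\xi-w\psi|^2+\int F_{12}^2|\nabla v_X|^2 .
\]

For the second inequality we need tangent vectors which locally differ from translations. We call a section $h$ of $E$ a \textit{probe} if
\[
\|h\|=1,\qquad\la\psi,h\ra=0,\qquad\|\Pi(h,0)\|\ge c_0 .
\]
We call a point $a$ \textit{normal} if $s\le\varepsilon_0$ on $B_{r_0}(a)$. The constants are fixed by the next lemma. We then put $r_1=r_0+5$ and $R_*=r_1+1$.

\begin{lemma}
\label{lem:probe}
There are absolute constants $r_0\ge3$ and $\varepsilon_0,c_0>0$ with the following properties.
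\begin{enumerate}
\item[(i)] If $a$ is normal, there is a probe supported in $B_{r_0}(a)$.
\item[(ii)] Let $a,a'$ be zeros of $\phi$ which are not normal. Assume that $a\ne a'$, or that $a=a'$ is a multiple zero. Then there is a probe supported in $B_{r_0}(a)\cup B_{r_0}(a')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the radial gauge at $a$, the potential $A$ differs on $B_{r_0}(a)$ by at most $\varepsilon_0r_0$ from that of the constant field $1/2$. For that field, $D_+$ annihilates $q(z-a)\e^{-|z-a|^2/8}$ for every polynomial $q$. We take $\deg q\le2$ and cut these functions off inside $B_{r_0}(a)$. Choosing $r_0$ large and then $\varepsilon_0$ small, we obtain a three-dimensional space on which $\|D_+h\|\le\frac12\|h\|$.

Let $h$ be a unit vector in this space, orthogonal to $\phi$ and $\psi$. Then $\bar\phi h$ has mean zero, so Poincar\'e's inequality on $B_{r_0}(a)$ gives $\la L^{-1}(\bar\phi h),\bar\phi h\ra\le Cr_0^2\varepsilon_0$. This is at most $1/4$ for small $\varepsilon_0$. By Lemma~\ref{lem:id}--(i),
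\[
\|\Pi(h,0)\|^2=1-\la\Box^{-1}D_+h,D_+h\ra-\la L^{-1}(\bar\phi h),\bar\phi h\ra\ge\tfrac12 .
\]

(ii) Let $\theta$ be a fixed cutoff function, equal to $1$ on $B_2(a)$ and supported in $B_3(a)$. Set
\[
\chi_0=\frac{\theta}{(z-a)(z-a')}\quad\text{if }\dist(a,a')\le1,\qquad\chi_0=\frac\theta{z-a}\quad\text{otherwise}.
\]
The pair $\tilde Y=(\phi\chi_0,-D_+\chi_0)$, computed away from the poles, extends smoothly, and $\|\tilde Y\|\le C$. The first component of $\D\tilde Y$ vanishes. Hence $Y=\Pi\tilde Y=\tilde Y-\D^*(0,f)$ for some function $f$, and
\[
\|Y\|^2+\la Lf,f\ra\le C .
\]
The first component of $Y$ is $\eta=\phi(\chi_0-f)$. With $U=B_{r_0}(a)\cup B_{r_0}(a')$, we claim that
\begin{equation}
\label{eq:claim}
\min_{v\in\C}\|\eta-v\psi\|_{L^2(U)}\ge c .
\end{equation}

Suppose that this minimum tends to zero along a sequence of tori, solutions and points. Since $a,a'$ are not normal, the solutions converge on the two discs, along a subsequence and up to gauge, to limits with $\phi\not\equiv0$ (see the Appendix). These limits vanish at the centers, so $\psi\not\equiv0$ as well. Hence the minimizing $v$ is bounded, and $f$ is bounded in $L^2(U)$ by Poincar\'e's inequality. In the limit, $\chi_0-v\psi/\phi$ is therefore square integrable near $a$ and $a'$, so it has no pole there.

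Now $\psi/\phi=D_-\log s$ has simple poles with positive residues at $a$ and $a'$. On the other hand, $\chi_0$ has a double pole, or two simple poles with opposite residues, or a pole at $a$ and none at $a'$. Each case is a contradiction, and \eqref{eq:claim} follows.

Let $h$ be the restriction of $\eta-v\psi$ to $U$, for the minimizing $v$, normalized in $L^2$. Then $\la\psi,h\ra=0$ and $\|\Pi(h,0)\|\ge|\la\eta,h\ra|/\|Y\|\ge c$.
\end{proof}

\begin{lemma}
\label{lem:local}
If $U_0\subset U$ and $U_0$ contains the support of a probe, then
\[
\min_{v\in\C}\|\xi-v\psi\|_{L^2(U)}^2\le C\iint_{U\times U_0}W .
\]
\end{lemma}
\begin{proof}
Let $h$ be the probe, and let $f\in L^2(U)$ be a unit vector orthogonal to $\psi$. Then
\[
\la\Xi_j,f\otimes h\ra=\la\xi,f\ra\la\eta_j,h\ra+\la\eta_j,f\ra\la\xi,h\ra .
\]
We take $\ell^2$ norms in $j$, noting that $\sum_j|\la\eta_j,h\ra|^2\ge c_0^2$ and $\sum_j|\la\eta_j,f\ra|^2\le1$. Let $M^2=\iint_{U\times U_0}W$. The choice $f=h$ gives $2c_0|\la\xi,h\ra|\le M$. For general $f$ we then get $c_0|\la\xi,f\ra|\le M+|\la\xi,h\ra|\le CM$.
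\end{proof}

Let $\Zc$ be the set of all zeros of $\phi$ and all normal points. Put $d=\dist(\cdot,\Zc)$ and $\Nc=\{d<2\}$. We have
\begin{equation}
\label{eq:slow}
s\ge c\quad\text{on }\{d\ge1\}.
\end{equation}
Otherwise, a sequence of solutions without zeros in a unit disc would converge to a solution $\phi\not\equiv0$ vanishing at the center, against Hurwitz's theorem.

We call $a\in\Zc$ \textit{solitary} if it is a simple zero, it is not normal, and no other point of $\Zc$ lies within distance $5$. Let $\mathcal Q$ be $\Nc\times\Nc$ with the sets $B_2(a)\times B_2(a)$, $a$ solitary, removed.

\begin{lemma}
\label{lem:reduce}
We have $\iint G|\Omega|^2\le C\iint_{\mathcal Q}G|\Omega|^2$.
\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be smooth, with uniformly bounded derivatives, $\zeta=0$ on $\{d\le1\}$ and $\zeta=1$ on $\{d\ge2\}$. Let $\eta=\phi\chi$ be the first component of any tangent vector. From $\Delta\chi=s\chi$ we get
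\[
\Delta|\zeta\chi|^2\ge2s|\zeta\chi|^2-\left(8|\nabla\zeta|^2+|\Delta\zeta^2|\right)|\chi|^2 .
\]
By \eqref{eq:slow}, it follows that $L|\zeta\chi|^2\le-\zeta^2|\eta|^2+C\mathbf 1_{\Nc}|\eta|^2$. Applying $L^{-1}$, we find for every $y$
\begin{equation}
\label{eq:propagate}
\int G(\cdot,y)\,\zeta^2|\eta|^2\le C\int_{\Nc}G(\cdot,y)\,|\eta|^2 .
\end{equation}
This applies to $\Omega$ in each of its variables, and gives $\iint G|\Omega|^2\le C\iint_{\Nc\times\Nc}G|\Omega|^2$.

Now let $a$ be solitary, and denote by $\res\eta$ the residue of $\eta/\phi$ at $a$. In $B_2(a)$ we have $\Delta\chi=s\chi+4\pi(\res\eta)\,\partial_z\delta_a$. Testing with $(z-a)(1-\zeta)$ and using \eqref{eq:slow}, we obtain $|\res\eta|\le C\|\eta\|_{L^2(B_2(a))}$.

Since $\res\psi=2$, the section $\xi'=\xi-\frac12(\res\xi)\psi$ satisfies $2\xi'(x)=\res\Omega(x,\cdot\,)$. Hence
\begin{equation}
\label{eq:res}
|\xi'(x)|^2\le C\int_{B_2(a)}|\Omega(x,y)|^2\,\mathrm dy .
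\end{equation}
Moreover $\xi'/\phi$ is smooth at $a$. So in \eqref{eq:propagate}, for $\eta=\xi'$, we may replace $\zeta$ by $1$ on $B_2(a)$ and $\Nc$ by $\Nc_a=\Nc\setminus B_2(a)$. As $\Omega$ is unchanged when $\xi$ is replaced by $\xi'$, we get
\[
\iint_{B_2(a)^2}G|\Omega|^2\le C\iint_{B_2(a)^2}G(x,y)|\xi'(x)|^2\le C\iint_{\Nc_a\times B_2(a)}G(x,y)|\xi'(x)|^2 .
\]
Since $\Delta G(x,\cdot\,)\le G(x,\cdot\,)$, the mean value inequality for $-\Delta+1$ gives
\begin{equation}
\label{eq:mean}
\int_{B_r(y)}G(x,y')\,\mathrm dy'\le C_r\,G(x,y).
\end{equation}
By \eqref{eq:res} and \eqref{eq:mean}, $\iint_{B_2(a)^2}G|\Omega|^2\le C\iint_{\Nc_a\times B_2(a)}G|\Omega|^2$. The sets $\Nc_a\times B_2(a)$ are disjoint and contained in $\mathcal Q$, so we may sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
(i) Let $\Zc'$ be a maximal $1$-separated subset of $\Zc$, and let $B(a)=B_{r_1}(a)$ for $a\in\Zc'$. These discs have bounded overlap. The set $\mathcal Q$ is covered by the products $B(a)\times B(a')$, even if we omit those in which $a=a'$ is solitary. For each remaining pair, Lemma~\ref{lem:probe} provides a probe supported in $U=B(a)\cup B(a')$. When $a=a'$ is a simple zero which is not normal, we use here the second point of $\Zc$ within distance $5$. We set
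\[
G_{aa'}=\iint_{B(a)\times B(a')}G,\qquad W_{aa'}=\iint_{B(a)\times B(a')}W,\qquad\Psi_a=\sup_{B(a)}|\psi| .
\]

We need three elementary bounds. First, by \eqref{eq:mean} in both variables,
\begin{equation}
\label{eq:G1}
G_{aa'}\le C\,G(x,y)\quad\text{on }B_{r_1+1}(a)\times B_{r_1+1}(a'),\qquad G_{aa}\ge c ,
\end{equation}
where the last inequality follows from $s\le1$. Second, $u=L^{-1}\mathbf 1_{B(a')}$ satisfies $u\ge c$ on $B(a')$, and hence $|\Delta u|\le Cu$ on $\Sigma$. By Harnack's inequality,
\begin{equation}
\label{eq:G2}
\int_{B(a')}G(x,y)\,\mathrm dy\le C\,G_{aa'}\quad\text{for }x\in B(a).
\end{equation}
Third, \eqref{eq:comm} and Lemma~\ref{lem:id}--(iii) give
\begin{equation}
\label{eq:psi}
\Delta\psi=\left(s-\tfrac32b\right)\psi .
\end{equation}
Thus $\Psi_a^2\le C\int_{B_{r_1+1}(a)}|\psi|^2$, and by \eqref{eq:G1},
\begin{equation}
\label{eq:G3}
\sum_{a'\in\Zc'}G_{aa'}\Psi_{a'}^2\le C\int G(a,\cdot\,)|\psi|^2=C\,b(a)\le C .
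\end{equation}

Consider one of the remaining pairs, ordered so that $\Psi_a\le\Psi_{a'}$. By \eqref{eq:G2},
\[
\iint_{B(a)\times B(a')}G|\Omega|^2\le C\,G_{aa'}\Psi_{a'}^2\min_{v\in\C}\|\xi-v\psi\|^2_{L^2(U)} .
\]
If $a$ is normal, we apply Lemma~\ref{lem:local} with $U_0=B(a)$. Otherwise $\phi(a)=0$, while $|\phi|^2>\varepsilon_0$ somewhere in $B_{r_0}(a)$. Then $c\le\Psi_a\le\Psi_{a'}\le C$, and we apply the lemma with $U_0=U$. In both cases
\[
\iint_{B(a)\times B(a')}G|\Omega|^2\le C\,G_{aa'}\left(\Psi_{a'}^2W_{aa}+W_{aa'}+\Psi_a^2W_{a'a'}\right).
\]
We sum over the pairs. By \eqref{eq:G3} and \eqref{eq:G1},
\[
\iint_{\mathcal Q}G|\Omega|^2\le C\sum_aW_{aa}+C\sum_{a,a'}G_{aa'}W_{aa'}\le C\iint GW .
\]
Together with Lemma~\ref{lem:reduce}, this proves \eqref{eq:chain}, and hence (i).

(ii) We first derive a gradient bound, as in \cite{JT}. Let $\kappa^2=3/2$. By \eqref{eq:psi} and Kato's inequality, $L|\psi|\le\kappa^2b|\psi|$. Since $Lb=|\psi|^2$, it follows that $(L+\kappa|\psi|)(|\psi|-\kappa b)\le0$. Therefore $|\nabla b|\le|\psi|\le\kappa b$. In particular, the values of $b$ on a disc of radius $R$ are comparable up to a factor $C_R$.

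We may assume that $\Phi(0)=0$. Let $f_t$ be the magnetic field along a curve in $\M_N$ with initial velocity $X$, and write $f=f_0$, $v=v_X$. Changing variables,
\[
S_\Phi(t)=\int_\Sigma\Phi\left(f_t(x+tv(x)+\cdot\,)\right)\det\left(1+t\nabla v(x)\right)\mathrm dx .
\]
By \eqref{eq:transport}, the derivative of $f_t(x+tv(x)+y)$ at $t=0$ is
\[
h(x,y)=\nabla f(x+y)\cdot\left(v(x)-v(x+y)\right)-(f\dv v)(x+y).
\]
The gradient bound gives
\[
\int_\Sigma\int_{B_R}|h|^2\le C_R\int f^2|\nabla v|^2,\qquad|\Phi(f(x+\cdot\,))|\le C_Rf(x).
\]
By the Cauchy--Schwarz inequality and (i), the Lipschitz function $S_\Phi$ satisfies, almost everywhere on $\M_N$,
\[
|\mathrm dS_\Phi(X)|^2\le C_R|\Sigma|\int f^2|\nabla v|^2\le C_R|\Sigma|\Ric(X,X).
\]
We conclude by the argument behind the Brascamp--Lieb inequality. Let $U$ solve $-\Delta_gU=S_\Phi-\E S_\Phi$ on the compact manifold $\M_N$. Bochner's formula gives $\E\Ric(\nabla U,\nabla U)\le\Var S_\Phi$. Therefore
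\[
\Var S_\Phi=\E\,\mathrm dS_\Phi(\nabla U)\le\left(C_R|\Sigma|\Var S_\Phi\right)^{1/2},
\]
which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}
\label{sec:plane}
Here $\Sigma=\C$ and $N<\infty$. The functions $b$, $\psi$ and the elements of $\ker\D$ decay exponentially (see the Appendix), so we may multiply them by polynomials. We put $L=L_0$, $h=2L^{-1}b$ and
\[
Z=-\tfrac12\left(zX_0-\D^*(0,h)\right).
\]
Since $\D(zX_0)=(0,2b)$, we have $Z=-\frac12\Pi(zX_0)$. At a simple zero $p_j$, the residue of $\xi/\phi$ is $-\dot p_j$. For $Z$ this residue is $-p_j$, so $Z$ generates the dilations $p_j\mapsto\e^tp_j$.

\begin{lemma}
\label{lem:virial}
We have $\nabla\mu=Z$, $g(Z,Z)\le2\mu$ and $\Hess\mu\ge g$.
\end{lemma}
\begin{proof}
Let $X=(\xi,\alpha)\in\ker\D$. Since $\dot b=2\re D_-\alpha$, we have $\mathrm d\mu(X)=-\frac12\re\int\bar z\alpha$. On the other hand,
\[
\la X,zX_0\ra=\int\bar z\,(L\alpha+b\alpha)=\int\bar z\,(-\Delta\alpha+\alpha)=\int\bar z\alpha .
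\]
Thus $\nabla\mu=Z$. Similarly,
\[
4g(Z,Z)\le\|zX_0\|^2=\int|z|^2(-\Delta b+b)=8\mu-4\int b\le8\mu .
\]
By \eqref{eq:parallel}, $\nabla'_X(zX_0)=-\D^*(z\xi,z\bar\alpha)-(2\xi,0)$. Also $\nabla'_X\D^*(0,h)=\D^*(0,\dot h)+(h\xi,0)$. Hence
\[
\Hess\mu(X,X)=\int\left(1+\tfrac h2\right)|\xi|^2=\|\xi\|^2+\int b\,L^{-1}|\xi|^2 .
\]
Finally, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:id},
\[
|\alpha|^2=|L^{-1}(\bar\psi\xi)|^2\le b\,L^{-1}|\xi|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The function $u=\log s\le0$ satisfies $b=-\Delta u+4\pi\sum_j\delta_{p_j}$. Therefore
\[
\int zb=4\pi\sum_jp_j,\qquad\mu\ge\frac\pi2\sum_j|p_j|^2 .
\]
So $\sqrt\mu$ is proper, and it is Lipschitz by Lemma~\ref{lem:virial}. Hence $\M_N$ is complete. The derivative of $\int zb$ in the direction $X$ is $-2\int\alpha=-2\la X,X_0\ra$. Thus $\M_N^0$ is orthogonal to the parallel fields $X_0$ and $iX_0$, and it is totally geodesic. Now (i) follows from Theorem~\ref{thm:main}--(ii). Part (ii) follows from Lemma~\ref{lem:virial}, since $\mu$ grows at least quadratically along every nonconstant geodesic.

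For (iii) we write $p_1=-p_2=\e^{\tau+i\theta}$, with $\theta$ defined modulo $\pi$. By rotational symmetry, the metric of $\M_2^0$ is $\varrho(\tau)^2(\mathrm d\tau^2+\mathrm d\theta^2)$, and $Z=\partial_\tau$. Let $q=(\log\varrho)'$. The curvature is $-q'/\varrho^2$, so $q$ is strictly decreasing by (i). The metric is smooth in the coordinate $p_1^2$, so $q(-\infty)=2$. Since $\Hess\mu=qg$, we have $q\ge1$. From $\mu'=\varrho^2\le2\mu$ we get $\varrho\le C\e^\tau$ for $\tau\ge0$, so $q(+\infty)=1$.

We may thus regard $q$ as a strictly decreasing function of $\varrho\in(0,\infty)$. By Clairaut's relation, a unit speed geodesic with angular momentum $\ell>0$ sweeps the angle
\[
\Theta(\ell)=2\int_\ell^\infty\frac{\ell\,\mathrm d\varrho}{q(\varrho)\,\varrho\sqrt{\varrho^2-\ell^2}}=2\int_1^\infty\frac{\mathrm dy}{q(\ell y)\,y\sqrt{y^2-1}} .
\]
This increases strictly from $\pi/2$ to $\pi$. The scattering angle is $\pi-\Theta(\ell)$.
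\end{proof}

We note one more consequence of $\Ric\ge0$ and $\Hess\mu\ge g$. By the criterion of Bakry and \'Emery \cite{BE}, the gas in a harmonic trap, with law proportional to $\e^{-\mu/\vartheta}\,\mathrm d\mathrm{vol}_g$, satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le2\vartheta\,\E|\nabla f|^2$ for all $N$ and all $\vartheta>0$.

\section{Rational maps}
\label{sec:maps}
The self-dual solitons of the $\C P^n$ sigma model are the holomorphic maps $f:\Sigma\to\C P^n$. Speight \cite{Speight} computed their $L^2$ metric for maps of degree one between round spheres, and he conjectured that its Ricci curvature is positive. Our argument gives more.

\begin{prop}
Let $\Sigma$ be a sphere with $K\ge0$. For all $n,N\ge1$, the $L^2$ metric on the space of holomorphic maps $\Sigma\to\C P^n$ of degree $N$ has positive bisectional curvature.
\end{prop}
\begin{proof}
Let $R'$ be the curvature tensor of the target. Its bisectional curvature is $|\xi\odot\eta|^2$, where $\odot$ is a suitably normalized symmetric product. Let $f_1$ be the derivative of $f$ along the first vector of a frame. Tangent vectors are the sections of $f^*T\C P^n$ annihilated by $D_+$. As in \eqref{eq:comm}, the operator $\Box=D_+D_+^*$ satisfies
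\[
\la\Box\beta,\beta\ra=\|D_+\beta\|^2+2\|f_1\odot\beta\|^2+2\int K|\beta|^2 ,
\]
so it is invertible. Differentiating $D_+\eta=0$ in the direction $\xi$, we find the second fundamental form $D_+^*\Box^{-1}m$, where
\[
m=R'(f_1,\xi)\eta+iR'(if_1,\xi)\eta,\qquad\la m,\beta\ra=-\la\xi\odot\eta,f_1\odot\beta\ra .
\]
With $\beta=\Box^{-1}m$, the Gauss equation gives
\begin{align*}
\Bis(\xi,\eta)&=\|\xi\odot\eta\|^2-2\la\Box^{-1}m,m\ra\\
&=\|\xi\odot\eta\|^2-4\re\la m,\beta\ra+2\la\Box\beta,\beta\ra\\
&=\|\xi\odot\eta+2f_1\odot\beta\|^2+2\|D_+\beta\|^2+4\int K|\beta|^2 .
\end{align*}
If this vanishes, then $\beta$ is holomorphic and zero on an open set. Hence $\beta\equiv0$ and $\xi\odot\eta\equiv0$, so that one of the holomorphic sections $\xi,\eta$ is zero.
\end{proof}

\section{Appendix}
We collect here the standard facts used above; see \cite{JT,Stuart}.

\subsection{Bounds and compactness}
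On a closed surface, $L_0b=|\psi|^2$ implies $|\phi|<1$. In the plane $|\phi|\le1$ holds for finite energy solutions, and it is part of \eqref{eq:admissible} otherwise. Thus $0\le F_{12}\le1/2$.

On a flat disc we solve $-\Delta\omega=F_{12}$ with zero boundary values, and we choose the gauge $A=(\partial_2\omega,-\partial_1\omega)$. Then $\e^{-\omega}\phi$ is holomorphic, and it is bounded in terms of the radius only. By elliptic regularity, all covariant derivatives of $\phi$ are bounded by absolute constants. Any sequence of solutions, lifted to the plane, has a subsequence converging in $C^\infty_{\mathrm{loc}}$ up to gauge. If the limit has $\phi\not\equiv0$, then the zeros converge with their multiplicities, by Hurwitz's theorem.

For finite $N$ in the plane, $b$ and $\psi$ decay exponentially \cite{JT}. By the equation $\Delta\chi=s\chi$, so do the elements of $\ker\D$. The decay extends to all derivatives and is locally uniform on $\M_N$.

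\subsection{Local charts}
Fix a solution $(A,\phi)$, and use Sobolev spaces defined by its covariant derivative. A perturbation $X=(\xi,\alpha)$ solves \eqref{eq:vortex}, and is orthogonal to the gauge orbit of $(A,\phi)$, if and only if
\[
\D X+\left(\alpha\xi,\ \tfrac12|\xi|^2\right)=0 .
\]
The left-hand side is a smooth map from $H^2$ to $H^1$. By Lemma~\ref{lem:id}--(i), its differential at $0$ has the bounded right inverse $\D^*(\Box^{-1}\oplus L_0^{-1})$. So its zero set near $0$ is a Hilbert manifold modelled on $\ker\D$, where the $H^2$ and $L^2$ norms are equivalent.

For finite $N$ this is the usual chart of $\M_N$. For a planar solution satisfying \eqref{eq:admissible} and having infinitely many zeros, we take it as the definition of $\M_\infty$. The nearby solutions again satisfy \eqref{eq:admissible}: the upper bound follows from the maximum principle, and the lower bound from the embedding $H^2\subset L^\infty$. The construction in Lemma~\ref{lem:probe}--(ii) gives a tangent vector for which $\xi/\phi$ has a pole at any one prescribed zero and nowhere else, so $\M_\infty$ has infinite dimension. The solutions of \cite{MNR} satisfy \eqref{eq:admissible} by the superposition formula and property (i) in Theorem~1.1 of that paper.

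\end{document}
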